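# Bergman densities of weighted polynomials without regularity of the envelope

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berman proved that, for a $C^{1,1}$ weight on $\mathbb C^n$, the normalized Bergman functions of the weighted polynomial spaces converge in $L^1$ to the density of the equilibrium measure. We give a short proof that uses no regularity theorem for the equilibrium potential, no domination principle and no $\bar\partial$-estimates. We estimate the Bergman densities from above and the Monge–Ampère densities of the mollified potential from below. One identity then makes both converge. The argument extends to weights in $W^{2,p}_{\rm loc}$ with $p>n$, whose equilibrium potentials need not be $C^{1,1}$.

## 1. Introduction

### The theorem

Integrals of functions are taken against Lebesgue measure $dV$. We write $\operatorname{avg}_E$ for the mean over $E$, and $\mathbb B(x,r)$ for a Euclidean ball. Put $dd^c=\frac{i}{2\pi}\partial\bar\partial$ and
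$$m(v)=\pi^{-n}\det\big(\partial^2v/\partial z_i\partial\bar z_j\big),$$
so that $(dd^cv)^n/n!=m(v)\,dV$ for smooth $v$. This density is written $\det(dd^cv)$ in the main theorem of [1].

Let $\phi:\mathbb C^n\to\mathbb R$ be continuous, and suppose that for some $\epsilon>0$
$$\phi(z)\ge(1+\epsilon)\log|z|^2\qquad\text{for large }|z|.\tag{G}$$
Fix an integer $k_0>n/\epsilon$. For $k\ge k_0$, let $\mathcal H_k$ be the space of polynomials of degree less than $k$, with norm $\|f\|^2=\int|f|^2e^{-k\phi}$. If $(f_j)$ is an orthonormal basis, set
$$K_k(z)=\sum_j|f_j(z)|^2=\sup_{\|f\|=1}|f(z)|^2,\qquad B_k=K_ke^{-k\phi}.$$

Let $\mathcal L$ be the class of plurisubharmonic (psh) functions $v\le\log^+|z|^2+O(1)$. The equilibrium potential and the contact set are
$$\phi_e=\sup\{v\in\mathcal L: v\le\phi\},\qquad D=\{\phi_e=\phi\}.$$
Let $X(0)$ be the set where the complex Hessian of $\phi$ exists and is positive definite, and put
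$$\beta=1_{D\cap X(0)}\,m(\phi).$$

**Theorem 1** (Berman [1, Theorem 3.4 and Corollary 3.6]). *Suppose that $\phi$ satisfies* (G) *and has locally Lipschitz first derivatives. Then*
$$k^{-n}B_k\to\beta\quad\text{in }L^1(\mathbb C^n),$$
*and*
$$(dd^c\phi_e)^n/n!=\beta\,dV=1_D\,m(\phi)\,dV.$$
*In particular, $k^{-n}B_k\,dV$ converges weakly to the equilibrium measure $(dd^c\phi_e)^n/n!$.*

### Previous proofs

For $n=1$, weak convergence is due to Hedenmalm–Makarov [13], following Elbau–Felder [11]. In higher dimension I know of three routes.

1. Berman's original proof [1] is the simplest of the three. It combines an upper bound for $B_k$ with a comparison of total masses. Its crucial input is that $\phi_e$ is $C^{1,1}$.
2. His later proofs [2, 3] use this regularity together with $L^2$-estimates for $\bar\partial$. They also give convergence almost everywhere.
3. The variational method of Berman–Boucksom–Witt Nyström [5] gives weak convergence for continuous weights. To identify the density one also needs a formula for the Monge–Ampère measure on the contact set. Di Nezza–Trapani [10] prove a general formula of this kind for weights with bounded Laplacian, again starting from regularity of envelopes.

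The recent work of Eum [12] on Stein manifolds also passes through $C^{1,1}$ regularity.

### What is new

We show that the regularity of $\phi_e$ is not needed, not even its continuity. For *any* psh function below $\phi$, the submean inequality alone forces second-order contact, in the mean, at almost every contact point. This is enough to compute the limiting Hessians of its mollifications there.

| Ingredient in [1] | Replacement |
|---|---|
| Lipschitz and $C^{1,1}$ regularity of $\phi_e$; pointwise formula for its Monge–Ampère measure; derivatives on level sets | Submean inequality at a density point (Lemma 2) |
| Support of the equilibrium measure and the domination principle | Maximum principle in one variable |
| Local Morse inequality, using changes of frame and coordinates and a double limit | Jensen's inequality on circles (Lemma 1) |
| Mass comparison for nonsmooth psh functions | Stokes' theorem for smooth functions (Lemma 3) |

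Section 2 is the complete proof of Theorem 1. It uses elementary properties of psh functions and textbook real analysis. Bedford–Taylor theory enters only in its last lines, to say what $(dd^c\phi_e)^n$ means.

Two complements follow. Section 3 extends the theorem to rougher weights; to my knowledge this extension is new. Section 4 treats the measures $(dd^c(k^{-1}\log K_k))^n$ without the Ohsawa–Takegoshi theorem used in [1].

**Credit.** The idea of comparing total masses is Berman's. Jensen's inequality on spheres was used to bound Bergman kernels by Berman–Berndtsson [4]; see also Błocki–Darvas [7]. Using circles gives the sharp constant. Passing from $O(r^2)$ to $o(r^2)$ at density points is a device of Calderón–Zygmund [9], and deeper relatives of Lemma 2, without a sign condition, appear in [15]. Fatou's lemma is applied to regularized Monge–Ampère densities by Boucksom [8]. Lemma 3 is classical [16].

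## 2. Proof of Theorem 1

### Set-up

Let $A=\max_{|z|\le1}\phi$. If $v\in\mathcal L$ and $v\le A$ on the closed unit ball, then $v\le A+\log^+|z|^2$ everywhere. To see this, fix $|a|=1$ and apply the maximum principle to $v(a/\zeta)+\log|\zeta|^2$, which is subharmonic and bounded above on the punctured unit disc.

By (G), there is a closed ball $\Omega$, containing the unit ball, outside which $\phi>A+\log|z|^2$. Therefore
$$v\in\mathcal L,\ \ v\le\phi\text{ on }\Omega\quad\Longrightarrow\quad v\le\min\big(\phi,\ A+\log^+|z|^2\big)\text{ on }\mathbb C^n.\tag{1}$$
In particular, such a $v$ is at most $\phi_e$.

The bound in (1) is continuous. So the upper semicontinuous regularization of $\phi_e$, which is psh, obeys it too, and hence equals $\phi_e$. Thus $\phi_e\in\mathcal L$. Also $\phi_e\ge\min\phi$, the set $D$ is a closed subset of $\Omega$, and $e^{-k_0(\phi-\phi_e)}$ is integrable by (G).

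Consider the circle means
$$T_x(h)=\frac1{2\pi}\int_0^{2\pi}\phi(x+e^{i\theta}h)\,d\theta-\phi(x).$$
Since $d\phi$ is locally Lipschitz and linear terms average to zero, there is $C>0$ with
$$T_x(h)\le C|h|^2\qquad(x\in\Omega,\ |h|\le1).\tag{2}$$

Call $x$ *regular* if $\phi(z)=P_x(z)+o(|z-x|^2)$ for a real polynomial $P_x$ of degree at most two. Almost every point is regular, by Rademacher's theorem applied to $d\phi$. At a regular point, averaging $P_x$ over circles gives
$$T_x(h)=L_x(h)+o(|h|^2),\qquad L_x(h)=\sum_{i,j}\phi_{i\bar j}(x)h_i\bar h_j.\tag{3}$$

Finally, let $\rho_r(z)=r^{-2n}\rho(z/r)$ be a smooth, nonnegative, radial mollifier supported in $\mathbb B(0,r)$. The functions $u_r=\phi_e*\rho_r$ are smooth, belong to $\mathcal L$, and decrease to $\phi_e$ as $r\downarrow0$. We compare $\beta$ with the nonnegative functions
$$b_k=k^{-n}B_k\qquad\text{and}\qquad m_r=m(u_r).$$

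### The upper bound for $b_k$

**Lemma 1.** *As $k\to\infty$, we have $\int(b_k-\beta)^+\to0$.*

*Proof.* Let $f\in\mathcal H_k$ have norm $1$. Jensen's inequality and the submean inequality for $\log|f|^2$ give
$$\frac1{2\pi}\int_0^{2\pi}\big(|f|^2e^{-k\phi}\big)(x+e^{i\theta}h)\,d\theta\ \ge\ |f(x)|^2e^{-k\phi(x)}\,e^{-kT_x(h)}.$$
Integrate over $h\in\mathbb C^n$. By rotation invariance, the left side becomes $\|f\|^2=1$. Taking the supremum over $f$ and rescaling $h$, we get
$$b_k(x)\le\Big(\int e^{-kT_x(h/\sqrt k)}\,dV(h)\Big)^{-1}.\tag{4}$$
At a regular point, (3) and Fatou's lemma give
$$\limsup_k b_k(x)\le\Big(\int e^{-L_x}\Big)^{-1}=1_{X(0)}(x)\,m(\phi)(x).$$
Here the Gaussian integral is infinite unless $L_x$ is positive definite.

By (2) and (4), $b_k\le C_1$ on $\Omega$, with $C_1$ independent of $k$. So (1) applies to $v=k^{-1}\log\big(|f|^2/(C_1k^n)\big)$ and gives $v\le\phi_e$. Taking the supremum over $f$,
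$$b_k\le C_1e^{-k(\phi-\phi_e)}\quad\text{on }\mathbb C^n.\tag{5}$$
In particular, $b_k\to0$ off $D$. Hence $(b_k-\beta)^+\to0$ almost everywhere, with the integrable majorant $C_1e^{-k_0(\phi-\phi_e)}$. ∎

### The lower bound for $m_r$

**Lemma 2.** *Let $\psi\in\mathcal L$ and $\psi\le\phi$. Then $\nabla^2(\psi*\rho_r)\to\nabla^2\phi$ almost everywhere on $E=\{\psi=\phi\}$ as $r\to0$.*

*Proof.* Put $w=\phi-\psi\ge0$, and note that $E\subset\Omega$. The submean inequality for $\psi$ and (2) give
$$\operatorname{avg}_{\mathbb B(y,s)}w\le\operatorname{avg}_{\mathbb B(y,s)}\phi-\phi(y)\le Cs^2\qquad(y\in E,\ 0<s\le1).\tag{6}$$

Almost every $x\in E$ is regular and is a Lebesgue density point of $E$. Fix such an $x$, and let $0<\delta<1$. For small $r$, every ball $\mathbb B(z,\delta r)$ with $z\in\mathbb B(x,2r)$ meets $E$, because it fills a fixed fraction of $\mathbb B(x,3r)$. It therefore lies in a ball $\mathbb B(y,2\delta r)$ with $y\in E$. Since $w\ge0$, (6) gives
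$$\operatorname{avg}_{\mathbb B(z,\delta r)}w\le4^{n+1}C\delta^2r^2.$$
Integrate over $z\in\mathbb B(x,2r)$. By Fubini's theorem, the left side integrates to at least $\int_{\mathbb B(x,r)}w$. Hence
$$\operatorname{avg}_{\mathbb B(x,r)}w\le4^{2n+1}C\delta^2r^2.$$

As $\delta$ is arbitrary and $x$ is regular, $\operatorname{avg}_{\mathbb B(x,r)}|\psi-P_x|=o(r^2)$. Mollification does not change the Hessian of $P_x$, so
$$\big|\nabla^2(\psi*\rho_r)(x)-\nabla^2P_x\big|=\big|\big((\psi-P_x)*\nabla^2\rho_r\big)(x)\big|\le\frac{C_\rho}{r^2}\operatorname{avg}_{\mathbb B(x,r)}|\psi-P_x|\to0.\qquad∎$$

Take $\psi=\phi_e$. At almost every $x\in D$, the form $L_x$ is a limit of semipositive forms, so it is either positive definite or has determinant zero. Thus $\beta=1_Dm(\phi)$ almost everywhere, and $m_r\to\beta$ almost everywhere on $D$. Off $D$ we have $m_r\ge0=\beta$. Since $\beta$ is bounded with compact support, dominated convergence gives
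$$\int(\beta-m_r)^+\to0\qquad(r\to0).\tag{7}$$

### Total mass

**Lemma 3.** *If $v\in\mathcal L$ is smooth, then $\int m(v)\le1/n!$.*

*Proof.* Fix a ball $Q$ and a number $a>1$. Let $g=a\log(1+|z|^2)-c$, with $c$ so large that $g<v-1$ on $Q$. Choose a smooth convex function $\chi$ with $\chi(t)=t^+$ for $|t|\ge1$, and put $\tilde v=g+\chi(v-g)$. Since $0\le\chi'\le1$,
$$dd^c\tilde v=(1-\chi')\,dd^cg+\chi'\,dd^cv+\chi''\,d(v-g)\wedge d^c(v-g)\ge0.$$
Moreover, $\tilde v=v$ on $Q$, and $\tilde v=g$ outside a compact set. By Stokes' theorem,
$$\int_Q(dd^cv)^n\le\int(dd^c\tilde v)^n=\int(dd^cg)^n=a^n.$$
Let $a\downarrow1$ and $Q\uparrow\mathbb C^n$. ∎

### Conclusion

Apply $|t|=2t^+-t$ to $b_k-\beta$ and to $\beta-m_r$, then add and integrate. The unknown number $\int\beta$ cancels:
$$\|b_k-\beta\|_{L^1}+\|m_r-\beta\|_{L^1}=2\int(b_k-\beta)^++2\int(\beta-m_r)^++\int m_r-\int b_k.$$
Let $k\to\infty$ and $r\to0$. The first two terms on the right tend to zero, by Lemma 1 and (7). Lemma 3 gives $\int m_r\le1/n!$, while
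$$\int b_k=k^{-n}\dim\mathcal H_k=k^{-n}\binom{k+n-1}{n}\to\frac1{n!}.$$
So both $b_k$ and $m_r$ converge to $\beta$ in $L^1(\mathbb C^n)$.

Finally, the Monge–Ampère measure of a locally bounded psh function is the weak limit of the Monge–Ampère measures of its decreasing smooth psh approximations [6]. Hence
$$(dd^c\phi_e)^n/n!=\lim_{r\to0}m_r\,dV=\beta\,dV.$$
This proves Theorem 1. ∎

## 3. Rougher weights

For continuous $\phi$, define
$$M(x)=\max\Big(1,\ \sup_{0<s\le1}s^{-2}\big(\operatorname{avg}_{\mathbb B(x,s)}\phi-\phi(x)\big)\Big).$$
At regular points, define $m(\phi)$ and $X(0)$ using the Hessian of $P_x$.

**Theorem 2.** *Let $\phi$ be continuous and satisfy* (G). *Suppose that almost every point is regular and that $M\in L^n_{\rm loc}$. Then all conclusions of Theorem 1 hold. In particular, they hold for every weight satisfying* (G) *that is locally semiconcave or belongs to $W^{2,p}_{\rm loc}(\mathbb C^n)$ for some $p>n$.*

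*Proof.* Three points in Section 2 need adjustment.

*The majorant and the decay in Lemma 1.* Undo the rescaling in (4), restrict the integral to $|h|<s$, and apply Jensen's inequality again:
$$B_k(x)\le\frac{\exp\big(k(\operatorname{avg}_{\mathbb B(x,s)}\phi-\phi(x))\big)}{\operatorname{vol}\mathbb B(0,s)}.$$
The choice $s=(kM(x))^{-1/2}$ gives $b_k\le c_nM^n$, a locally integrable majorant.

Given $\eta>0$, a small fixed $s$ gives instead $B_k\le C(\eta)e^{k\eta}$ on $\Omega$, by uniform continuity. As in the proof of (5), it follows that
$$B_k\le C(\eta)\,e^{-k(\phi-\phi_e-\eta)}\quad\text{on }\mathbb C^n.$$
Since $\eta$ is arbitrary, $b_k\to0$ off $D$. The choice $\eta=1$ gives an integrable majorant outside a large ball. So Lemma 1 holds.

*The bound (6).* For each positive integer $j$, this bound holds with $C=j$ on $E_j=E\cap\{M\le j\}$. Apply the proof of Lemma 2 to each $E_j$. These sets cover almost all of $E$.

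*Integrability of $\beta$.* We have $0\le\beta\le\liminf m_r$ almost everywhere. Fatou's lemma and Lemma 3 give $\beta\in L^1$, which suffices for (7) and for the conclusion.

It remains to check the two classes of weights. If $\phi$ is locally semiconcave, then $M$ is locally bounded, and almost every point is regular by Alexandrov's theorem.

Now let $\phi\in W^{2,p}_{\rm loc}$ with $p>n$. Since $p$ exceeds half the real dimension, $\phi$ is continuous. It also has a second-order Taylor expansion almost everywhere, with its weak derivatives as coefficients [9, Theorem 12]. Integrating the identity
$$\frac d{dt}\operatorname{avg}_{\partial\mathbb B(x,t)}\phi=\frac t{2n}\operatorname{avg}_{\mathbb B(x,t)}\Delta\phi$$
shows that $M(x)\le1+\sup_{t\le1}\operatorname{avg}_{\mathbb B(x,t)}|\Delta\phi|$. The Hardy–Littlewood maximal theorem gives $M\in L^p_{\rm loc}\subset L^n_{\rm loc}$. ∎

**Example.** For $0<a<2$, the weight $\phi=|z|^a$ lies in $W^{2,p}_{\rm loc}$ whenever $n<p<2n/(2-a)$. Its envelope equals $\phi$ on $\{|z|^a\le2/a\}$, so it is not $C^{1,1}$. Also $b_k(0)\to\infty$, as in [1, Remark 3.2]. Thus both the regularity theorem and the uniform bound of [1] fail for this weight, yet the $L^1$ convergence holds.

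## 4. The Bergman potentials

Berman also shows that a third family of measures has the same limit [1, Theorem 3.7]. This too follows from the lemmas above.

**Theorem 3.** *Under the hypotheses of Theorem 1, $v_k=k^{-1}\log K_k$ converges to $\phi_e$ locally uniformly. Consequently, $(dd^cv_k)^n/n!\to\beta\,dV$ weakly.*

*Proof.* By (5), $v_k\le\phi_e+o(1)$ uniformly. Given $\eta>0$, choose $r\in(0,1]$ such that
$$\phi_e(z+h)\le\phi(z)+\eta\qquad(z\in\mathbb C^n,\ |h|\le r).\tag{8}$$
For large $|z|$ this follows from (1) and (G). On the remaining ball it follows from $\phi_e\le\phi$ and uniform continuity of $\phi$.

*Convergence in $L^1_{\rm loc}$.* By Theorem 1, every subsequence has a further subsequence along which $b_k\to\beta$ almost everywhere. Along it, $v_k\to\phi$ almost everywhere on $S=\{\beta>0\}$, a set of positive measure.

A sequence of psh functions that is locally uniformly bounded above either tends locally uniformly to $-\infty$ or has a subsequence converging in $L^1_{\rm loc}$ [14, Theorem 3.2.12]. So we may assume that $v_k\to v$ in $L^1_{\rm loc}$, where $v$ is psh, $v\le\phi_e$, and $v=\phi$ almost everywhere on $S$.

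Choose $c$ with $\log(1+|z|^2)-c\le\phi$. For $0<t<1$, put
$$g=(1-t)(u_r-\eta)+t\big(\log(1+|z|^2)-c\big).$$
This is a smooth, strictly psh member of $\mathcal L$, and $g\le\phi$ by (8). The open set $U=\{v<g\}$ therefore meets $S$ in a null set.

The function $\psi=\max(v,g)$ equals $g$ on $U$ and equals $\phi$ almost everywhere on $S$. Lemma 2, Fatou's lemma and Lemma 3 give
$$\int_S\beta+\int_Um(g)\le\liminf_{s\to0}\int m(\psi*\rho_s)\le\frac1{n!}.$$
Since $\int_S\beta=1/n!$ and $m(g)>0$, the set $U$ is empty. Letting $t\to0$ gives $v\ge u_r-\eta\ge\phi_e-\eta$. As $\eta$ is arbitrary, $v=\phi_e$. Hence the whole sequence converges to $\phi_e$ in $L^1_{\rm loc}$.

*Local uniformity.* Let $f\in\mathcal H_k$ have norm $1$, and let $|h|\le r$. The translate $f(\cdot+h)$ belongs to $\mathcal H_k$. By (5), (8) and (G),
$$\|f(\cdot+h)\|^2\le C_1k^ne^{k\eta}\int e^{k_0(\phi_e(z+h)-\phi(z)-\eta)}\,dV(z)\le C_2k^ne^{k\eta}.$$
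Hence $K_k(x+h)\le C_2k^ne^{k\eta}K_k(x)$ for all $x$. Take logarithms and average against $\rho_r$ to get
$$v_k\ge v_k*\rho_r-\eta-o(1).$$
Since $v_k*\rho_r\to u_r\ge\phi_e$ locally uniformly and $\eta$ is arbitrary, the first assertion follows.

The second follows from Theorem 1 and the continuity of the Monge–Ampère operator under locally uniform convergence of locally bounded psh functions [6]. ∎

Two refinements outside the main theorem are obtained in [1] by $\bar\partial$-methods and are not reproved here. They are the rate $O(\log k/k)$ in Theorem 3 and the almost everywhere convergence of the full sequence $b_k$ noted in [1, Remark 3.5].
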